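\documentclass[a4paper,11pt]{amsart}
\usepackage[a4paper,hmargin=26mm,vmargin=28mm]{geometry}
\usepackage{amssymb,mathtools,booktabs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist[enumerate]{label=\upshape(\alph*)}

\newtheorem{MainTheorem}{Theorem}
\renewcommand\theMainTheorem{\Alph{MainTheorem}}
\numberwithin{equation}{subsection}
\swapnumbers
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Example}[equation]{Example}
\newtheorem{Remark}[equation]{Remark}

\newcommand\HH{\mathbb H}
\newcommand\Bo{\mathbb B}
\newcommand\CA{\mathcal A}
\newcommand\CO{\mathcal O}
\newcommand\Z{\mathbb Z}
\newcommand\ba{\mathbf a}
\newcommand\bb{\mathbf b}
\newcommand\bi{\mathbf i}
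\newcommand\bp{\mathbf p}
\newcommand\bq{\mathbf q}
\newcommand\bS{\mathsf S}
\newcommand\bT{\mathsf T}
\newcommand\blam{{\boldsymbol\lambda}}
\let\gedom\trianglerighteq
\let\gdom\vartriangleright
\DeclareMathOperator\End{End}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Mat{Mat}
\DeclareMathOperator\Std{Std}
\DeclareMathOperator\rad{rad}
\DeclareMathOperator\rk{rk}
\DeclareMathOperator\id{id}

\title[Respectable CRaFH superalgebras]
{Respectable CRaFH superalgebras:\\ atomic layers, Murphy bases and cellularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mathas and Stroppel constructed \emph{respectable} bases, which generalise
Murphy's basis, for the cyclotomic Rees affine Frobenius Hecke (CRaFH) algebras
of a Frobenius algebra $A$. Their theorem requires $A$ to be even and perfectly
respectable with trivial fibre algebras, the Nakayama automorphism to be trivial,
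and the Hecke generators to be braided diagonalisable. We prove a respectability
theorem without these restrictions. Every respectable structure on $A$ that is
equivariant for the Nakayama automorphism induces one on the CRaFH superalgebra,
and the new fibre algebras are tensor products of CRaFH superalgebras of the old
ones.

For split fibre algebras we obtain explicit bases indexed by multipartitions.
Braided diagonalisability is replaced by the solvability of one scalar quadratic
equation for each stratum of $A$. In rank at least two, over an integrally closed
domain, this condition is also necessary. We then identify the multipartitions
that label simple modules, and we prove the cyclic cellularity conjecture of
Kleshchev and Muth over integral domains whenever the involution of $A$ preserves
the trace form and the cyclotomic polynomial.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
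Much of the modular representation theory of Hecke algebras of type $A$ rests on
a single basis. Murphy~\cite{Mur} found it for the Iwahori--Hecke algebras, and
Dipper, James and Mathas~\cite{DJM} extended it to the Ariki--Koike algebras. It
is a cellular basis in the sense of Graham and Lehrer~\cite{GL}, so it produces
Specht modules and constructs all simple modules as their quotients. One can ask
whether such a basis survives when the strands are decorated by an algebra $A$
that has a cellular basis of its own. For wreath products it does, by work of
Geetha and Goodman~\cite{GG} and of Green~\cite{Gre}. For the cyclotomic
quotients of the affinisation of a symmetric algebra, this is the last of three
conjectures of Kleshchev and Muth~\cite[Conjectures~3.21--3.23]{KM}. The first two
were proved by Savage~\cite{Sav}.

Mathas and Stroppel~\cite{MS} recently placed these algebras, and their quantum
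versions from~\cite{RS}, in one family. The \emph{RaFH superalgebra} $\HH_n(A)$
is defined over an integral domain $R$ and depends on a Frobenius superalgebra
$A$, with Nakayama automorphism $\psi$ and copairing $\tau\in A\otimes A$, and on
parameters $\hbar,t,\eta$. Its Hecke generators satisfy
\[
   H_j^2=\eta\tau^{(j,j+1)}H_j+\hbar^2.
\]
The \emph{CRaFH superalgebra} $\HH^f_n(A)$ is the quotient by a polynomial
$f(x)=x^{\ell_0}\prod_{l=1}^{\ell_1}(x^\theta-\kappa_l^\theta)$ in the first
polynomial generator, where $\theta$ is the order of $\psi$. To study its
representations, Mathas and Stroppel introduce \emph{respectable} algebras. These
are filtered by ideals with subquotients $U\otimes_\CO V$, where $U$ and $V$ are
free over a \emph{fibre algebra} $\CO$. An algebra is \emph{$R$-respectable} if
all of its fibre algebras equal $R$, and \emph{perfectly} so if, in addition, its
basis elements factorise.

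The respectability theorem of \cite[\S10.7]{MS} says that $\HH^f_n(A)$ is
perfectly $R$-respectable, with multipartitions as weights, under four
hypotheses:
\begin{enumerate}[label=\upshape(\arabic*)]
\item $A$ is purely even,
\item $\psi$ is trivial,
\item $A$ is perfectly $R$-respectable,
\item $\HH_n(A)$ is \emph{braided diagonalisable}.
\end{enumerate}
The last hypothesis asks for roots of the quadratic relation in $A\otimes A$ that
solve an equation of Yang--Baxter type. When $\eta\ne0$ and $n\ge3$, the examples
in \cite[\S7.1]{MS} show that it fails for zigzag algebras and, for generic
parameters, even for $A=\Mat_2(R)$. For nontrivial $\psi$ the case $n=1$ is
treated in \cite[\S9]{MS}, and the general case is left to future work.

Our starting point is that roots in $A\otimes A$ are not needed. The identity
that moves $A\otimes A$ past $\tau$ forces $\tau$ to act on $U\otimes U$ as a
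twisted superflip followed by an element of $\CO\otimes\CO$, and to act as zero
on the tensor product of two different layers of $A$. This makes it possible to
compute the layers of $\HH^f_n(A)$ as bimodules, with no straightening at all.
The input is an \emph{equivariant chain} of $A$ (Definition~\ref{D:chain}). If
$\psi$ is trivial, then every respectable datum gives one. In general, every
perfectly respectable datum that is compatible with $\psi$, in the sense
of~\cite{MS}, gives one.

\begin{MainTheorem}[Theorem~\ref{T:layers}]\label{M:layers}
Suppose that $A$ has an equivariant chain with fibre algebras
$\CO_1,\dots,\CO_N$. Then each $\CO_i$ inherits a copairing from $A$, and
$\HH^f_n(A)$ is respectable. Its weights are the compositions $\mu$ of $n$ with
$N$ parts, and the fibre algebra at $\mu$ is
$\HH^f_{\mu_1}(\CO_1)\otimes\dots\otimes\HH^f_{\mu_N}(\CO_N)$.
\end{MainTheorem}

We call the chain \emph{split} if $\CO_i=R^{r_i}$ for each $i$, with $\psi$
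permuting the factors cyclically. Such a layer is a $\psi$-orbit of $r_i$ strata
with fibre algebra $R$. The inherited copairing is then a scalar $\gamma_i\in R$,
which vanishes if $r_i>1$.

\begin{MainTheorem}[Theorem~\ref{T:Murphy}]\label{M:Murphy}
Suppose that $A$ has a split equivariant chain and that each polynomial
$x^2-\eta\gamma_ix-\hbar^2$ has a root in $R$. If some $r_i>1$, suppose also that
$\kappa_1,\dots,\kappa_{\ell_1}$ are units. Then $\HH^f_n(A)$ is $R$-respectable,
and its weights are the multipartitions of $n$ with
$\sum_i(r_i\ell_0+\ell_1\theta/r_i)$ components. It is perfectly $R$-respectable
if the chain is perfect.
\end{MainTheorem}

Hypotheses (1)--(4) imply those of Theorem~\ref{M:Murphy}; see
Remark~\ref{R:compare}. The condition on roots is automatic if $\eta=0$, or
$\tau$ is nilpotent, or $R$ is an algebraically closed field. The condition on
the $\kappa_l$ is automatic over a field, and Example~\ref{E:Taft} shows that it
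cannot be omitted in general. The condition on roots is sharp.

\begin{MainTheorem}[Theorem~\ref{T:sharp}]\label{M:sharp}
Suppose that $R$ is integrally closed, $n\ge2$, $\psi$ is trivial and $A$ is
$R$-respectable. Then $\HH^f_n(A)$ is $R$-respectable, for some datum, if and
only if each $x^2-\eta\gamma_ix-\hbar^2$ has a root in $R$.
\end{MainTheorem}

Over a field, Theorem~\ref{T:simples} identifies the multipartitions that label
simple modules in terms of the same question for the algebras
$\HH^f_m(\CO_i)$, which here are cyclotomic Hecke algebras or wreath products.
Finally, the coefficients in our basis are scalars, and this makes the basis
symmetric under an involution.

\begin{MainTheorem}[Theorem~\ref{T:cellular}]\label{M:cellular}
Suppose that $A$ is a cellular algebra, that $\psi$ is trivial, and that each
$x^2-\eta\gamma_ix-\hbar^2$ has a root in $R$. Let $F=\prod_l(X_1-c_l)$, where the
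$c_l$ are permutation invariant central elements of $A^{\otimes n}$. If the
involution of $A$ fixes $\tau$ and $F$, then $\HH_n(A)/(F)$ is cellular. It is
cyclic cellular if $A$ is.
\end{MainTheorem}

For $\hbar=t=1$ and $\eta=0$ this proves \cite[Conjecture~3.23]{KM}, over an
integral domain, whenever the involution preserves the trace form and $F$. Without
that compatibility we obtain everything except the involution.

Several ingredients of the proofs have precedents. Filtering a wreath product by
the content of a word of cell ideals is the method of Green~\cite{Gre}, which uses
the iterated inflations of K\"onig and Xi~\cite{KX}. Letting $H_j$ act as a flip
tensored with a Hecke generator appears in the classification of simple modules
in \cite{WW}, \cite[\S5]{Sav} and \cite[\S4]{MS}, for modules that are semisimple
over $A^{\otimes n}$, and in the wreath modules of Lai, Nakano and
Xiang~\cite{LNX}. Hudak and Lai~\cite{HL} use symmetrisers rescaled by
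eigenvalues on cell layers to prove that the Hu algebra, a rank two quantum wreath
product with a different quadratic relation, is cellular. What we add is that the
copairing descends to every fibre algebra over the ground ring, with no
semisimplicity assumption, and that the resulting bimodules are exactly the layers
of the affine and cyclotomic algebras.

\section{Notation and conventions}
Throughout, $R$ is a commutative integral domain, $\hbar\in R^\times$,
$t,\eta\in R$ and $n\ge1$. Modules and ideals are $\Z/2\Z$-graded, and a module is
\emph{free} if it has a homogeneous basis. Tensor products of algebras and of
modules follow the Koszul sign rule. The symmetric group $W=W_n$, with simple
transpositions $s_j$ and length function $\ell(w)$, acts on $n$-fold tensor
products by superpermutations. This action preserves all products that are defined
factor by factor, which is why no signs appear in our formulas.

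\subsection{RaFH and CRaFH superalgebras}
Let $A$ be a superalgebra that is free of finite rank over $R$, and let $\psi$ be
an automorphism of $A$ of finite order $\theta$, with $\psi=\id$ if $\eta\ne0$.
Write $\psi_j$ for $\psi$ acting on the $j$th factor of a tensor product. A
\emph{copairing} for $(A,\psi)$ is an even element $\tau\in A\otimes A$ such that
\begin{equation}\label{E:tau}
  \psi_2(\tau)=s_1(\tau)\qquad\text{and}\qquad
  \tau b=s_1\psi_1^{-1}(b)\,\tau\quad\text{for all }b\in A\otimes A.
\end{equation}
Fix a copairing. Set $\Bo=A^{\otimes n}$ and
$\tau^{(j,k)}=w(\tau\otimes1^{\otimes(n-2)})$, for any $w\in W$ with $w(1)=j$ and
$w(2)=k$. Then $b\tau^{(j,k)}=\tau^{(j,k)}\psi_j((j,k)b)$ for $b\in\Bo$, and this
identity implies
$\tau^{(i,j)}\tau^{(j,k)}=\tau^{(j,k)}\tau^{(i,k)}=\tau^{(i,k)}\tau^{(i,j)}$.
Thus $\Bo$ is an $\eta$-symmetric Frobenius-tensor superalgebra in the sense of
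\cite[\S2.2]{MS}, and for $n\ge2$ all of these arise in this way. The main example
is a Frobenius superalgebra with its Nakayama automorphism and
$\tau=\sum_bb\otimes b^\vee$, but $\tau$ may be degenerate or even zero.

The \emph{RaFH superalgebra} $\HH_n=\HH_n(A)$ is generated by $\Bo$, by commuting
even elements $X_1,\dots,X_n$, and by even elements $H_1,\dots,H_{n-1}$ satisfying
the braid relations of $W$, subject to
\begin{equation}\label{E:rels}
\begin{gathered}
  bX_j=X_j\psi_j(b),\qquad H_jb=s_j(b)H_j,\qquad
  H_jX_k=X_kH_j\quad(k\ne j,j+1),\\
  H_j^2=\eta\tau^{(j,j+1)}H_j+\hbar^2,\qquad
  H_jX_j=X_{j+1}H_j-(t+\eta X_{j+1})\tau^{(j,j+1)},\\
  H_jX_{j+1}=X_jH_j+(t+\eta X_{j+1})\tau^{(j+1,j)},
\end{gathered}
\end{equation}
for $b\in\Bo$. The elements $H_w$, for $w\in W$, are defined by reduced
expressions, and they are invertible.

Assume that $R$ contains a primitive $\theta$th root of unity $\omega$. Fix
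\[
   f(x)=x^{\ell_0}\prod_{l=1}^{\ell_1}(x^\theta-\kappa_l^\theta)
       =\prod_{l=1}^{\ell}(x-z_l),
\]
where $0\ne\kappa_l\in R$ and $\ell=\ell_0+\theta\ell_1\ge1$, and the roots
$z_l\in R$ are listed in any order. The \emph{CRaFH superalgebra} is
$\HH^f_n=\HH_n/(f(X_1))$. We use the following basis theorems.

\begin{Theorem}[{\cite[\S3.6 and \S5.3]{MS}}]\label{T:PBW}
The elements $X^\ba H_w$, for $\ba\in\Z_{\ge0}^n$ and $w\in W$, form a basis of
$\HH_n$ as a left or right $\Bo$-module, and so do the elements $H_wX^\ba$. The
$X^\ba H_w$ with all $a_j<\ell$ form such a basis of $\HH^f_n$.
\end{Theorem}

A \emph{monomial} is a word $g$ in the $X_j$ and $H_j$. Let $\sigma_g$ be the
corresponding composite of the operators $\sigma_{X_j}=\psi_j^{-1}$ and
$\sigma_{H_j}=s_j$. Then
\begin{equation}\label{E:sigma}
   gb=\sigma_g(b)g\qquad\text{for }b\in\Bo.
\end{equation}

For a composition $\mu$ of $n$, with zero parts allowed, let $W_\mu$ be the Young
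subgroup and let $W^\mu$ be the set of minimal length representatives of
$W/W_\mu$. Let $\HH_\mu$ be the subalgebra of $\HH_n$ generated by $\Bo$, the
$X_j$, and the $H_j$ with $s_j\in W_\mu$. By Theorem~\ref{T:PBW},
$\HH_\mu\cong\bigotimes_i\HH_{\mu_i}(A)$, so $\HH_\mu$ is defined by those
relations of $\HH_n$ that involve only its generators. Moreover,
\begin{equation}\label{E:cosets}
  \HH_n=\bigoplus_{d\in W^\mu}H_d\HH_\mu=\bigoplus_{d\in W^\mu}\HH_\mu H_{d^{-1}}.
\end{equation}

\subsection{Respectable algebras}\label{SS:resp}
We state the definition of \cite[\S8.1]{MS} in terms of bimodules, as in
\cite[\S8.3]{MS}. A superalgebra $\CA$ is \emph{respectable}, with finite weight
poset $\Lambda$ and fibre algebras $\CO_\lambda$, if there is an $R$-module
decomposition $\CA=\bigoplus_{\lambda\in\Lambda}\CA^{(\lambda)}$ such that each
$\CA^{\ge\lambda}=\bigoplus_{\nu\ge\lambda}\CA^{(\nu)}$ is a two-sided ideal and
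\[
   \CA^{\ge\lambda}/\CA^{>\lambda}\cong
   \Delta^\lambda\otimes_{\CO_\lambda}{}^\lambda\!\Delta
\]
as $\CA$-bimodules. Here $\CO_\lambda$ is free of finite rank over $R$, the
\emph{standard module} $\Delta^\lambda$ is an $(\CA,\CO_\lambda)$-bimodule,
${}^\lambda\!\Delta$ is an $(\CO_\lambda,\CA)$-bimodule, and both are free of
finite rank over $\CO_\lambda$. The extra index set $\mathfrak h_\lambda$ of
\cite{MS} is absorbed by replacing ${}^\lambda\!\Delta$ with a direct sum of
copies of itself.

If $\CO_\lambda=R$ for all $\lambda$, then $\CA$ is \emph{$R$-respectable}. Bases
$\{u_p\}$ of $\Delta^\lambda$ and $\{v_q\}$ of ${}^\lambda\!\Delta$ then give an
\emph{$R$-respectable basis} of $\CA$, where $a^\lambda_{pq}\in\CA^{(\lambda)}$
corresponds to $u_p\otimes v_q$. Adding elements of $\CA^{>\lambda}$ to the
$a^\lambda_{pq}$ gives another such basis. The basis is \emph{perfect} if
$a^\lambda_{pq}=\dot p\dot q$ for some elements $\dot p,\dot q\in\CA$.

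Suppose that $R$ is a field and that $\CA$ is $R$-respectable. Let $\Lambda_+$ be
the set of $\lambda$ with $(\CA^{\ge\lambda})^2\not\subseteq\CA^{>\lambda}$. By
\cite[\S8.3]{MS}, the heads of the $\Delta^\lambda$, for $\lambda\in\Lambda_+$,
are a complete irredundant set of simple modules up to parity shift, and they have
endomorphism ring $R$. For ordinary algebras this goes back to Du and
Rui~\cite{DR}.

\subsection{Tableaux}
For a multipartition $\blam$ of $n$, let $\Std(\blam)$ be the set of standard
$\blam$-tableaux. Let $\bT_\blam$ be the tableau with $1,\dots,n$ entered in order
along the rows of successive components, and let $W_\blam$ be its row stabiliser.
Define $d_\bS\in W$ by $\bS=d_\bS\bT_\blam$. The dominance order, on compositions
or on multipartitions, is written $\gedom$.

\section{Equivariant chains and atomic algebras}
This section describes the structure on $A$ that our construction needs. We then
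show that the copairing of $A$ descends to each of its fibre algebras, so that
these have RaFH and CRaFH superalgebras of their own.

\subsection{Equivariant chains}
\begin{Definition}\label{D:chain}
An \emph{equivariant chain} of $A$ is a chain
$0=J_0\subset J_1\subset\dots\subset J_N=A$ of $\psi$-stable two-sided ideals,
together with the following data for each \emph{layer} $C_i=J_i/J_{i-1}$.
\begin{enumerate}
\item A nonzero superalgebra $\CO_i$, free of finite rank over $R$, an
  $(A,\CO_i)$-bimodule $U_i$ and an $(\CO_i,A)$-bimodule $V_i$, both free of
  finite positive rank over $\CO_i$.
\item An even isomorphism of $A$-bimodules $U_i\otimes_{\CO_i}V_i\to C_i$, written
  $u\otimes v\mapsto uv$.
\item Actions of the group $\langle\psi\rangle$ on $\CO_i$, $U_i$ and $V_i$ by
  even $R$-linear maps, which preserve the multiplication of $\CO_i$, the bimodule
  structures and the product $uv$.
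\end{enumerate}
The chain is \emph{split} if $\CO_i\cong R^{r_i}$ and $\psi$ permutes the primitive
idempotents of $\CO_i$ transitively, for all $i$. A split chain is \emph{perfect}
if there are even $R$-linear maps $U_i\to A$, $u\mapsto\dot u$, and $V_i\to A$,
$v\mapsto\dot v$, with two properties. First, $\dot u\dot v\in J_i$ represents $uv$
whenever $u\in U_ie$ and $v\in eV_i$ for a primitive idempotent $e$. Second,
$v\mapsto\dot v$ commutes with $\psi$ modulo $J_{i-1}$.
\end{Definition}

\begin{Example}\label{E:trivial}
Suppose that $\psi=\id$. Any respectable datum of $A$ gives an equivariant chain,
by listing its nonzero strata with larger weights first. The chain is split if the
datum is $R$-respectable, and it is then perfect if the datum is. We always use this
chain when $\psi=\id$.
\end{Example}

\begin{Example}
Suppose that $A$ has a perfectly respectable datum that is compatible with $\psi$,
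as in \cite[\S8.4]{MS}. So $\langle\psi\rangle$ acts on the weight poset, and
$\psi$ sends the lift $\dot x$ of each index $x$ of weight $\lambda$ to a unit
multiple of the lift of an index $\psi.x$, modulo $A^{>\psi.\lambda}$. The weights
in one orbit are incomparable, and the orbits form a poset \cite[\S9.3]{MS}. List
the orbits with larger ones first. Let $\CO_i$, $U_i$ and $V_i$ be the direct sums
of the $\CO_\lambda$, $\Delta^\lambda$ and ${}^\lambda\!\Delta$ over the $i$th
orbit, and let $\psi$ act on their bases by the given bijections and units. Then
$\psi^\theta$ acts trivially because $\psi^\theta(\dot x)=\dot x$, and
$\psi(uv)=\psi(u)\psi(v)$. Compatibility with the actions of $A$ follows, as $u$ is
determined by the products $uv$, and so is $v$. This equivariant chain is split and
perfect if the datum is $R$-respectable.
\end{Example}

\begin{Example}
If $R$ is an algebraically closed field and $A$ is even, then $A$ has a split
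equivariant chain for every $\psi$. Take as layers the sums over $\psi$-orbits of
isotypic components of the semisimple bimodules $\rad^kA/\rad^{k+1}A$. A component
$C$, in an orbit of length $r$, is $L\otimes\Hom_A(L,C)$ for a simple left module
$L$. As $\psi^r$ preserves $C$, there is a $\psi^r$-semilinear bijection of $L$,
which by Schur's lemma can be rescaled to have order dividing $\theta/r$. So
$\langle\psi^r\rangle$ acts on both tensor factors of $C$. Inducing them to
$\langle\psi\rangle$ gives $U_i$ and $V_i$, with $\CO_i=R^r$.
\end{Example}

\subsection{The copairing of a fibre algebra}
From now on we fix an equivariant chain of $A$. The next result is a substitute for
Schur's lemma that does not need any module to be simple.

\begin{Lemma}\label{L:Schur}
Let $B$ and $\CO$ be superalgebras. Let $U$ be a $(B,\CO)$-bimodule and $V$ an
$(\CO,B)$-bimodule, both free of finite positive rank over $\CO$. Let $\sigma$
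denote even automorphisms of $B$, $\CO$, $U$ and $V$ that preserve all products.
Suppose that $c\in B$ is even and that $cy=\sigma(y)c$ for all
$y\in U\otimes_\CO V$. Then there is a unique $\bar c\in\CO$ such that
\[
  cu=\sigma(u)\bar c,\qquad \sigma(v)c=\bar cv,\qquad \bar co=\sigma(o)\bar c
\]
for all $u\in U$, $v\in V$ and $o\in\CO$. The element $\bar c$ is even.
\end{Lemma}

\begin{proof}
Let $\{u_p\}$ and $\{v_q\}$ be homogeneous $\CO$-bases of $U$ and $V$. As
$\{\sigma(u_p)\}$ is also a basis, we can write
$cu_p=\sum_{p'}\sigma(u_{p'})x_{p'p}$ and $\sigma(v_q)c=\sum_{q'}y_{qq'}v_{q'}$
with coefficients in $\CO$. For $y=u_po\otimes v_q$ the hypothesis reads
\[
  \sum_{p'}\sigma(u_{p'})\,x_{p'p}\,o\otimes v_q
   =\sum_{q'}\sigma(u_p)\,\sigma(o)\,y_{qq'}\otimes v_{q'}.
\]
Taking $o=1$ shows that the off-diagonal coefficients vanish and that
$x_{pp}=y_{qq}$ for all $p$ and $q$. Call this common value $\bar c$. It is even
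because $c$ is. General $o$ gives $\bar co=\sigma(o)\bar c$, and this extends the
first two identities from the bases to all of $U$ and $V$. Uniqueness holds
because $U$ is free.
\end{proof}

\begin{Proposition}\label{P:descent}
Let $1\le i,j\le N$ and $\sigma=s_1\psi_1^{-1}$.
\begin{enumerate}
\item There is a unique copairing $\tau_i$ for $(\CO_i,\psi)$ such that
\[
   \tau u=\sigma(u)\tau_i\quad\text{and}\quad v\tau=\tau_i\sigma^{-1}(v)
   \qquad\text{for }u\in U_i\otimes U_i,\ v\in V_i\otimes V_i.
\]
The same identities hold with $s_1(\tau)$, $s_1(\tau_i)$ and $s_1\psi_2^{-1}$ in
place of $\tau$, $\tau_i$ and $\sigma$.
\item If $i\ne j$, then left multiplication by $\tau$ and by $s_1(\tau)$ is zero on
$C_i\otimes C_j$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(a) By \eqref{E:tau}, $\tau y=\sigma(y)\tau$ for $y\in C_i\otimes C_i$. Apply
Lemma~\ref{L:Schur} to the tensor squares of $A$, $\CO_i$, $U_i$ and $V_i$. This
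gives an even element $\tau_i$ satisfying the displayed identities and the second
condition in \eqref{E:tau}. Put
$\sigma'=s_1\psi_2^{-1}=s_1\sigma s_1=\psi_2\sigma\psi_2^{-1}$. Applying $s_1$ to the
displayed identities gives the statement about $s_1(\tau)$. In particular,
$s_1(\tau)u=\sigma'(u)s_1(\tau_i)$ for all $u$. Applying $\psi_2$ instead gives
$\psi_2(\tau)u=\sigma'(u)\psi_2(\tau_i)$. As $\psi_2(\tau)=s_1(\tau)$, it follows
that $\psi_2(\tau_i)=s_1(\tau_i)$.

(b) The layers are free over $R$, so the chain splits as a chain of $R$-modules. By
\eqref{E:tau},
\[
  \tau(J_i\otimes J_j)\subseteq(J_i\otimes J_j)\cap(J_j\otimes J_i)=J_m\otimes J_m,
  \qquad m=\min(i,j),
\]
and the right hand side maps to zero in $C_i\otimes C_j$. For $s_1(\tau)$, swap $i$
and $j$ and apply $s_1$.
\end{proof}

\begin{Definition}
The \emph{atomic algebras} of the chain are the RaFH and CRaFH superalgebras
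$\HH_m(\CO_i)$ and $\HH^f_m(\CO_i)$, for $m\ge0$, defined by $(\CO_i,\psi,\tau_i)$
and the parameters $\hbar,t,\eta$.
\end{Definition}

The name is taken from \cite[\S4.3]{MS}, where atomic algebras are attached to
simple $A$-modules over an algebraically closed field. The order $\theta'$ of $\psi$
on $\CO_i$ divides $\theta$, and
\begin{equation}\label{E:factor}
  x^\theta-\kappa_l^\theta=\prod_{j=1}^{\theta/\theta'}
     \bigl(x^{\theta'}-(\omega^j\kappa_l)^{\theta'}\bigr).
\end{equation}
So $f$ has the required form for $\CO_i$, and Theorem~\ref{T:PBW} applies to the
atomic algebras.

\begin{Lemma}\label{L:gamma}
If the chain is split, then $\tau_i$ is a scalar $\gamma_i\in R$, and $\gamma_i=0$
if $r_i>1$.
\end{Lemma}

\begin{proof}
There is nothing to prove if $r_i=1$. If $r_i>1$, then $s_1\psi_1^{-1}$ sends each
primitive idempotent $e\otimes e'$ to $e'\otimes\psi^{-1}(e)$, which is orthogonal
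to it. As $\CO_i\otimes\CO_i$ is commutative, \eqref{E:tau} gives
$\tau_i(e\otimes e')=0$.
\end{proof}

\begin{Remark}\label{R:gamma}
If $\psi=\id$ and $\CO_i=R$, then $\tau$ acts on $U_i\otimes U_i$ as $\gamma_i$
times the superflip. In particular, $\gamma_i=0$ if $\tau$ is nilpotent. For a split
semisimple symmetric algebra the $\gamma_i$ are the Schur elements. Compare the
constants that Li~\cite{Li} attaches to the cell modules of a symmetric cellular
algebra.
\end{Remark}

\section{The layers of RaFH and CRaFH superalgebras}
In this section we prove Theorem~\ref{M:layers}. The chain of $A$ induces a
filtration of $\HH_n$. We first describe its layers using the affine atomic
algebras, and then impose the cyclotomic relation.

\subsection{The content filtration}
For a word $\bi\in\{1,\dots,N\}^n$ let $J_\bi=J_{i_1}\otimes\dots\otimes J_{i_n}$,
and define $C_\bi$, $\CO_\bi$, $U_\bi$ and $V_\bi$ in the same way. Then
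$C_\bi=U_\bi\otimes_{\CO_\bi}V_\bi$. The \emph{content} of $\bi$ is the composition
$\mu$ for which $\mu_i$ is the number of letters equal to $i$. When $\bi$ is the
weakly increasing word of content $\mu$, we write $C_\mu$, $\CO_\mu$, $U_\mu$ and
$V_\mu$ instead.

Choose even $R$-linear sections $C_i\to J_i$, and write $y\mapsto\tilde y$ for their
tensor products $C_\bi\to J_\bi$. Let $\Bo^{(\mu)}$ be the sum of the
$\widetilde{C_\bi}$ over the words of content $\mu$. Decreasing a letter of a word
strictly increases its content in the dominance order. Hence
$\Bo^{\gedom\mu}=\bigoplus_{\nu\gedom\mu}\Bo^{(\nu)}$ is a sum of ideals $J_\bi$. It
is stable under $W$ and the $\psi_j$, and
$\Bo^{\gedom\mu}/\Bo^{\gdom\mu}=\bigoplus_\bi C_\bi$ as $\Bo$-bimodules, where
$\bi$ runs over the words of content $\mu$.

By \eqref{E:sigma}, $\Bo^{\gedom\mu}\HH_n$ is a two-sided ideal. By
Theorem~\ref{T:PBW}, the corresponding layer is
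\[
  Q_\mu=\Bo^{\gedom\mu}\HH_n/\Bo^{\gdom\mu}\HH_n
       =\bigoplus_\bi C_\bi\otimes_\Bo\HH_n,
\]
and a monomial $g$ acts on it from the left by
$g(y\otimes h)=\sigma_g(y)\otimes gh$. The same holds for $\HH^f_n$, whose layers we
denote by $Q^f_\mu$. Let $L_\mu=C_\mu\otimes_\Bo\HH_\mu$. This is an
$\HH_\mu$-subbimodule of $Q_\mu$.

\begin{Lemma}\label{L:induce}
Multiplication gives an isomorphism
$\HH_n\otimes_{\HH_\mu}L_\mu\otimes_{\HH_\mu}\HH_n\to Q_\mu$.
\end{Lemma}

\begin{proof}
We have $L_\mu\otimes_{\HH_\mu}\HH_n=C_\mu\otimes_\Bo\HH_n$. For $d\in W^\mu$, left
multiplication by $H_d$ maps this bijectively onto $d(C_\mu)\otimes_\Bo\HH_n$, with
inverse $y\otimes h\mapsto d^{-1}(y)\otimes H_d^{-1}h$. Each $C_\bi$ of content $\mu$
equals $d(C_\mu)$ for exactly one $d\in W^\mu$. Now use \eqref{E:cosets}.
\end{proof}

\subsection{The affine layers}
Let $K_\mu=\bigotimes_i\HH_{\mu_i}(\CO_i)$ and
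$K^f_\mu=\bigotimes_i\HH^f_{\mu_i}(\CO_i)$. We number their generators $X_j$ and
$H_j$ like those of $\HH_\mu$, so that a monomial in the generators of $\HH_\mu$ can
also be read in $K_\mu$. In the rest of the paper, $U_\mu$ and $V_\mu$ are always
tensored with $K_\mu$-modules over $\CO_\mu$.

\begin{Lemma}\label{L:bimodule}
There is an $(\HH_\mu,K_\mu)$-bimodule structure on $U_\mu\otimes K_\mu$, and a
$(K_\mu,\HH_\mu)$-bimodule structure on $K_\mu\otimes V_\mu$, such that
\begin{align*}
  b(u\otimes k)&=bu\otimes k, & g(u\otimes k)&=\sigma_g(u)\otimes gk,\\
  (k\otimes v)b&=k\otimes vb, & (k\otimes v)g&=kg\otimes\sigma_g^{-1}(v),
\end{align*}
for $b\in\Bo$ and all monomials $g$ in the generators of $\HH_\mu$.
\end{Lemma}

\begin{proof}
Consider $U_\mu\otimes K_\mu$. The operators are well-defined because
$go=\sigma_g(o)g$ in $K_\mu$, for $o\in\CO_\mu$. They commute with the right action
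of $K_\mu$, and they satisfy \eqref{E:sigma} because
$\sigma_g(bu)=\sigma_g(b)\sigma_g(u)$.

Suppose that $j$ and $j+1$ lie in the $i$th block of $\mu$. By
Proposition~\ref{P:descent}(a),
\[
  \tau^{(j,j+1)}(u\otimes k)=s_j\psi_j^{-1}(u)\otimes\tau_i^{(j,j+1)}k,\qquad
  \tau^{(j+1,j)}(u\otimes k)=s_j\psi_{j+1}^{-1}(u)\otimes\tau_i^{(j+1,j)}k.
\]
So each term in one of the remaining relations of $\HH_\mu$ acts as an operator on
$U_\mu$ tensored with the corresponding term of the same relation of $K_\mu$. It
suffices to check that, within each relation, the operator on $U_\mu$ is the same
for all terms. This is clear for the braid relations and the commutation relations.
For $H_jX_j$, $X_{j+1}H_j$ and $\tau^{(j,j+1)}$ the operator is
$s_j\psi_j^{-1}=\psi_{j+1}^{-1}s_j$. For $H_jX_{j+1}$, $X_jH_j$ and $\tau^{(j+1,j)}$
it is $s_j\psi_{j+1}^{-1}=\psi_j^{-1}s_j$. For $H_j^2$ and $\hbar^2$ it is the
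identity. The terms involving $\eta$ occur only if $\theta=1$. In that case
$X_{j+1}$ contributes the identity, and $\tau^{(j,j+1)}H_j$ gives $s_j^2=1$.

The proof for $K_\mu\otimes V_\mu$ is the same, with all of these operators
inverted, using the identities for $v$ in Proposition~\ref{P:descent}(a).
\end{proof}

\begin{Proposition}\label{P:Phi}
There is an isomorphism of $\HH_\mu$-bimodules
\[
  \Phi\colon L_\mu\to U_\mu\otimes K_\mu\otimes V_\mu,\qquad
  uv\otimes h\mapsto(u\otimes1\otimes v)h.
\]
For a monomial $g$ in the generators of $\HH_\mu$, it sends
$u\sigma_g(v)\otimes g$ to $u\otimes g\otimes v$.
\end{Proposition}

\begin{proof}
The map $uv\mapsto u\otimes1\otimes v$ is a homomorphism of $\Bo$-bimodules. So
$\Phi$ is well-defined, left $\Bo$-linear and right $\HH_\mu$-linear, and the last
claim holds by Lemma~\ref{L:bimodule}. For a monomial $g$,
\[
  \Phi\bigl(g(uv\otimes h)\bigr)=\Phi\bigl(\sigma_g(u)\sigma_g(v)\otimes gh\bigr)
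  =(\sigma_g(u)\otimes g\otimes v)h=g\,\Phi(uv\otimes h).
\]
Hence $\Phi$ is a bimodule homomorphism. Let $g$ run over the $X^\ba H_w$ with
$w\in W_\mu$. By Theorem~\ref{T:PBW}, $L_\mu=\bigoplus_gC_\mu\otimes g$, and
$K_\mu=\bigoplus_g\CO_\mu g$ as an $\CO_\mu$-bimodule. The map $\Phi$ sends
$C_\mu\otimes g$ bijectively to $U_\mu\otimes\CO_\mu g\otimes V_\mu$, with inverse
$u\otimes og\otimes v\mapsto(uo)\sigma_g(v)\otimes g$.
\end{proof}

Set $D_\mu=\HH_n\otimes_{\HH_\mu}(U_\mu\otimes K_\mu)$ and
$D'_\mu=(K_\mu\otimes V_\mu)\otimes_{\HH_\mu}\HH_n$. By \eqref{E:cosets}, both are
free of finite positive rank over $K_\mu$. Lemma~\ref{L:induce} and
Proposition~\ref{P:Phi} give the following.

\begin{Corollary}\label{C:affine}
As $\HH_n$-bimodules, $Q_\mu\cong D_\mu\otimes_{K_\mu}D'_\mu$.
\end{Corollary}

\subsection{The cyclotomic layers}
The cyclotomic relation involves only $X_1$, whereas $K^f_\mu$ has one such
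relation for each block of $\mu$. The vanishing of $\tau$ between different layers
supplies the missing relations.

\begin{Lemma}\label{L:slide}
Let $m$ be the first position of a nonempty block of $\mu$, and let $y\in L_\mu$.
Then $f(X_1)H_1\cdots H_{m-1}y=H_1\cdots H_{m-1}f(X_m)y$ in $Q_\mu$.
\end{Lemma}

\begin{proof}
For $1\le j<m$, the element $y_j=H_{j+1}\cdots H_{m-1}y$ lies in
$C_\bi\otimes_\Bo\HH_n$ for a word with $i_j<i_{j+1}$. So $\tau^{(j+1,j)}y_j=0$ by
Proposition~\ref{P:descent}(b), and \eqref{E:rels} gives
$X_jH_jy_j=H_jX_{j+1}y_j$. Using this for $j=1,\dots,m-1$ in turn shows that
$X_1H_1\cdots H_{m-1}y=H_1\cdots H_{m-1}X_my$. Since $X_my\in L_\mu$, we can
iterate.
\end{proof}

Let $D^f_\mu=D_\mu\otimes_{K_\mu}K^f_\mu$ and
$D'^f_\mu=K^f_\mu\otimes_{K_\mu}D'_\mu$.

\begin{Theorem}\label{T:layers}
The actions of $\HH_n$ on $D^f_\mu$ and $D'^f_\mu$ factor through $\HH^f_n$, and the
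isomorphism of Corollary~\ref{C:affine} induces an isomorphism
\[
   Q^f_\mu\cong D^f_\mu\otimes_{K^f_\mu}D'^f_\mu .
\]
Consequently, $\HH^f_n$ is respectable. Its weight poset is the set of compositions
of $n$ with $N$ parts, ordered by dominance, and its fibre algebras are the
$K^f_\mu$.
\end{Theorem}

\begin{proof}
Let $\pi\colon Q_\mu\to Q^f_\mu$ be the natural surjection, and identify $L_\mu$
with $U_\mu\otimes K_\mu\otimes V_\mu$. Let
\[
   I=\{k\in K_\mu\mid\pi(u\otimes k\otimes v)=0
        \text{ for all }u\in U_\mu,\ v\in V_\mu\}.
\]
This is a two-sided ideal. Indeed, it is stable under $\CO_\mu$ on both sides, and
for a monomial $g$ we have
$u\otimes gk\otimes v=g(\sigma_g^{-1}(u)\otimes k\otimes v)$ and
$u\otimes kg\otimes v=(u\otimes k\otimes\sigma_g(v))g$.

Let $m$ be as in Lemma~\ref{L:slide}. As $f(X_1)$ annihilates $Q^f_\mu$ and the
$H_j$ are invertible, that lemma gives $\pi(f(X_m)L_\mu)=0$. All exponents in $f$
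are congruent to $\ell$ modulo $\theta$, so
\[
   f(X_m)(u\otimes1\otimes v)=\psi_m^{-\ell}(u)\otimes f(X_m)\otimes v.
\]
Hence $f(X_m)\in I$. These elements generate the kernel of $K_\mu\to K^f_\mu$.
Therefore $\pi$ factors through a surjective bimodule homomorphism
$D^f_\mu\otimes_{K^f_\mu}D'^f_\mu\to Q^f_\mu$. By Theorem~\ref{T:PBW}, applied to
the $\CO_i$ and to $A$, the source and the target are free over $R$ of ranks
\[
   |W^\mu|^2\cdot\rk C_\mu\cdot\ell^n|W_\mu|\qquad\text{and}\qquad
   |W^\mu|\cdot\rk C_\mu\cdot\ell^nn!.
\]
These are equal, so the surjection is an isomorphism.

As a left module, $Q^f_\mu$ is now a nonempty direct sum of copies of $D^f_\mu$, up
to parity shift, so $f(X_1)$ annihilates $D^f_\mu$. In the same way it annihilates
$D'^f_\mu$. The decomposition of $\HH^f_n$ required in \S\ref{SS:resp} is given by
the submodules $\bigoplus_{\ba,w}\Bo^{(\mu)}X^\ba H_w$, where all $a_j<\ell$.
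\end{proof}

\section{Murphy bases}
Throughout this section the chain is split. We prove Theorem~\ref{M:Murphy} by
constructing $R$-respectable bases of the atomic algebras and lifting them through
Theorem~\ref{T:layers}. We then show that its hypotheses cannot be dropped.

\subsection{Lifting bases of atomic algebras}
Any $R$-respectable bases of the $K^f_\mu$ can be lifted. To keep track of
perfectness we use bases of a particular shape.

\begin{Definition}
An $R$-respectable basis of $K^f_\mu$ is \emph{adapted} if its elements of weight
$\lambda$ have the form $k^\lambda_{\bS\bT}=g_\bS\,e_\lambda y_\lambda\,g'_\bT$. Here
$g_\bS$ and $g'_\bT$ are monomials, $e_\lambda$ is a primitive idempotent of
$\CO_\mu$, and $y_\lambda=\sum_gc_gg$ is an $R$-linear combination of monomials such
that $e'_\lambda=\sigma_g^{-1}(e_\lambda)$ does not depend on $g$.
\end{Definition}

The atomic algebras $\HH^f_m(\CO_i)$ are the case where $\mu$ has one nonzero part.
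They are purely even, and a tensor product of adapted bases of the
$\HH^f_{\mu_i}(\CO_i)$ is an adapted basis of $K^f_\mu$, for the product order.

\begin{Proposition}\label{P:lift}
Suppose that each $K^f_\mu$ has an adapted basis, with weight poset $\Lambda_\mu$
and standard modules $S^\lambda$. Order $\Lambda=\bigsqcup_\mu\Lambda_\mu$ by keeping
the order on each $\Lambda_\mu$ and placing all of $\Lambda_\nu$ above all of
$\Lambda_\mu$ when $\nu\gdom\mu$. Then the elements
\begin{equation}\label{E:lift}
  H_d\,g_\bS\Bigl(\sum_gc_g\,\widetilde{u\sigma_g(v)}\,g\Bigr)g'_\bT\,H_{d'^{-1}}
\end{equation}
form an $R$-respectable basis of $\HH^f_n$ with weight poset $\Lambda$. Here
$\lambda\in\Lambda_\mu$ and $d,d'\in W^\mu$, while $u$ and $v$ run through
homogeneous $R$-bases of $U_\mu e_\lambda$ and $e'_\lambda V_\mu$. The standard modules
are
\[
   \Delta^\lambda=\HH_n\otimes_{\HH_\mu}(U_\mu\otimes S^\lambda).
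\]
If the chain is perfect, then the bracket in \eqref{E:lift} can be replaced by
$\dot uy_\lambda\dot v$, where the dots are applied to each tensor factor, and the
resulting basis is perfect.
\end{Proposition}

\begin{proof}
The element \eqref{E:lift} lies in $\Bo^{\gedom\mu}\HH^f_n$. By
Proposition~\ref{P:Phi}, its image in $Q^f_\mu$ is
\begin{equation}\label{E:image}
  H_d\otimes\sigma_{g_\bS}(u)\otimes k^\lambda_{\bS\bT}\otimes
  \sigma_{g'_\bT}^{-1}(v)\otimes H_{d'^{-1}}.
\end{equation}
Put $k=k^\lambda_{\bS\bT}$, $e=\sigma_{g_\bS}(e_\lambda)$ and
$e'=\sigma_{g'_\bT}^{-1}(e'_\lambda)$. Then $k=eke'$. So $Rk$ is an
$\CO_\mu$-subbimodule of $K^f_\mu$, and
$U_\mu\otimes Rk\otimes V_\mu\cong U_\mu e\otimes_Re'V_\mu$. The $\sigma_{g_\bS}(u)$
form a basis of $U_\mu e$ and the $\sigma_{g'_\bT}^{-1}(v)$ form a basis of
$e'V_\mu$. By Theorem~\ref{T:layers}, the elements \eqref{E:image} therefore form a
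basis of $Q^f_\mu$. By downward induction on $\mu$, the elements \eqref{E:lift}
belonging to compositions $\nu\gedom\mu$ form a basis of $\Bo^{\gedom\mu}\HH^f_n$.

Write $K=K^f_\mu$. The span of the basis elements of weight at least $\lambda$ is the
preimage in $\Bo^{\gedom\mu}\HH^f_n$ of the subbimodule
$D^f_\mu\otimes_KK^{\ge\lambda}\otimes_KD'^f_\mu$ of $Q^f_\mu$, so it is an ideal.
Let $K^{\ge\lambda}/K^{>\lambda}\cong S^\lambda\otimes_R{}^\lambda\!S$, with
$k^\lambda_{\bS\bT}\mapsto k_\bS\otimes k'_\bT$. As $D^f_\mu$ and $D'^f_\mu$ are free
over $K$, the layer of weight $\lambda$ is
\[
  (D^f_\mu\otimes_KS^\lambda)\otimes_R({}^\lambda\!S\otimes_KD'^f_\mu).
\]
In it, \eqref{E:image} becomes the tensor product of the basis vectors
$H_d\otimes\sigma_{g_\bS}(u)\otimes k_\bS$ and
$k'_\bT\otimes\sigma_{g'_\bT}^{-1}(v)\otimes H_{d'^{-1}}$. This proves the first two
claims.

Suppose that the chain is perfect. We have $\dot ug\dot v=\dot u\sigma_g(\dot v)g$,
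with $u\in U_\mu e_\lambda$ and $\sigma_g(v)\in e_\lambda V_\mu$. Applying
Definition~\ref{D:chain} to each tensor factor shows that $\dot u\sigma_g(\dot v)$
and $\widetilde{u\sigma_g(v)}$ differ by an element of $\Bo^{\gdom\mu}$. So the
replacement changes \eqref{E:lift} by terms of higher weight. The new elements
factorise as $(H_dg_\bS\dot uy_\lambda)(\dot vg'_\bT H_{d'^{-1}})$.
\end{proof}

\subsection{Atomic algebras with $r_i=1$}
For an $\ell$-multipartition $\blam$ of $m$, let $l(j)$ be the component of
$\bT_\blam$ that contains $j$. For $\xi\in R$ set
\[
  X_\blam=\prod_{j=1}^m\ \prod_{l>l(j)}(X_j-z_l)\qquad\text{and}\qquad
  x_\blam=\sum_{w\in W_\blam}(\xi/\hbar^2)^{\ell(w)}H_w.
\]
The next result is the basis theorem of Dipper, James and Mathas in our
normalisation; compare \cite{HM} and \cite[\S10.7]{MS}. We include the reduction
to their theorem because our parameters can degenerate arbitrarily.

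\begin{Lemma}\label{L:DJM}
Suppose that $r_i=1$ and that $\xi\in R$ is a root of $x^2-\eta\gamma_ix-\hbar^2$.
Then the elements $H_{d_\bS}x_\blam X_\blam H_{d_\bT^{-1}}$, for
$\bS,\bT\in\Std(\blam)$, form an adapted basis of $\HH^f_m(\CO_i)$. The weights are
the $\ell$-multipartitions of $m$, ordered by dominance.
\end{Lemma}

\begin{proof}
Let $Z=\Z[\rho^{\pm1},c,z_1,\dots,z_\ell]$, where for the moment the $z_l$ are
indeterminates. Let $\mathcal H$ be the CRaFH algebra of rank $m$ over $Z$ with
$A=Z$, $\tau=1$ and $(\hbar,t,\eta)=(\rho,c,\rho^2-1)$, and denote its Hecke generators
by $T_j$. The root $\xi$ is a unit, because $\xi(\xi-\eta\gamma_i)=\hbar^2$. By
\eqref{E:rels}, the specialisation
\[
   \rho\mapsto\xi/\hbar,\qquad c\mapsto t\gamma_i\xi/\hbar^2,\qquad
   T_j\mapsto(\xi/\hbar^2)H_j
\]
identifies $R\otimes_Z\mathcal H$ with $\HH^f_m(\CO_i)$. So it suffices to show that
the elements
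$m_{\bS\bT}=T_{d_\bS}\bigl(\sum_{w\in W_\blam}T_w\bigr)X_\blam T_{d_\bT^{-1}}$ form a
cellular basis of $\mathcal H$.

By \cite[Theorem~3.26]{DJM}, these formulas give a cellular basis, for the dominance
order, of every Ariki--Koike algebra with invertible Hecke parameter, where the $X_j$
are read as the Jucys--Murphy elements and the $z_l$ as the cyclotomic parameters.
Over $Z/(c)$, the algebra $\mathcal H$ is such an Ariki--Koike algebra, with Hecke
parameter $\rho^2$. Over the fraction field of $Z$ it becomes one after adding
$c/(\rho^2-1)$ to all $X_j$ and all $z_l$, which does not change $X_\blam$. So the
$m_{\bS\bT}$ form a cellular basis over both of these rings.

Grade $\mathcal H$ by putting $c$, the $z_l$ and the $X_j$ in degree $1$, and $\rho$
and the $T_j$ in degree $0$. The $m_{\bS\bT}$ and the $X^\ba T_w$ are homogeneous, so
the determinant of the matrix expressing the former in terms of the latter is
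homogeneous. Its image in $Z/(c)$ is a unit. Hence it has degree zero, so it lies in
$\Z[\rho^{\pm1}]$ and is itself a unit. Thus the $m_{\bS\bT}$ form a $Z$-basis of
$\mathcal H$, and the remaining axioms hold because they hold over the fraction field.
\end{proof}

\subsection{Trivial Nakayama automorphisms}\label{SS:trivial}
Suppose that $\psi=\id$, so that all $r_i=1$. Suppose that $\xi_i\in R$ is a root of
$x^2-\eta\gamma_ix-\hbar^2$ for each $i$. View an $\ell N$-multipartition of $n$ as a
tuple $\blam=(\blam_1|\dots|\blam_N)$ of $\ell$-multipartitions, and let
$\mu=(|\blam_1|,\dots,|\blam_N|)$. We order these multipartitions first by dominance
of $\mu$ and, for equal $\mu$, by dominance of all of the $\blam_i$. Let $X_\blam$ be
the product of the $X_{\blam_i}$, each written in the variables of the $i$th block of
$\mu$. For $w=(w_1,\dots,w_N)\in W_\mu$ put
$\xi(w)=\prod_i(\xi_i/\hbar^2)^{\ell(w_i)}$. Let $\{u_\bp\}$ and $\{v_\bq\}$ be the
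tensor product bases of $U_\mu$ and $V_\mu$.

\begin{Corollary}\label{C:explicit}
With these assumptions, the elements
\[
  m^\blam_{\bS\bp,\bT\bq}=H_{d_\bS}\Bigl(\sum_{w\in W_\blam}\xi(w)\,
      \widetilde{u_\bp w(v_\bq)}\,H_w\Bigr)X_\blam H_{d_\bT^{-1}},
  \qquad\bS,\bT\in\Std(\blam),
\]
form an $R$-respectable basis of $\HH^f_n$. If the chain is perfect, then the elements
\[
   H_{d_\bS}\,\dot u_\bp\Bigl(\sum_{w\in W_\blam}\xi(w)H_w\Bigr)X_\blam\,
   \dot v_\bq\,H_{d_\bT^{-1}}
\]
form a perfect $R$-respectable basis.
\end{Corollary}

\begin{proof}
Combine Lemma~\ref{L:DJM} and Proposition~\ref{P:lift}. The standard
$\blam$-tableaux correspond bijectively to the tuples $(d,\bS_1,\dots,\bS_N)$ with
$d\in W^\mu$ and $\bS_i\in\Std(\blam_i)$, via
$d_\bS=d\cdot(d_{\bS_1},\dots,d_{\bS_N})$, and lengths add in this product.
\end{proof}

\subsection{Arbitrary Nakayama automorphisms}
It remains to treat the orbits of length greater than one. Their atomic algebras are
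wreath products, to which Corollary~\ref{C:explicit} applies. The first step of the
proof is the simplest case of the orbit space bases of \cite[\S9]{MS}.

\begin{Lemma}\label{L:orbit}
Suppose that $r=r_i>1$ and that all $\kappa_l$ are units. Then $\HH^f_m(\CO_i)$ has an
adapted basis whose weights are the multipartitions of $m$ with
$r\ell_0+\ell_1\theta/r$ components.
\end{Lemma}

\begin{proof}
Let $B=\HH^f_1(\CO_i)$, with polynomial generator $X$. By \eqref{E:factor}, we can
write $f=f_1f_2\cdots$, where $\ell_0$ of the factors equal $x$ and the other
$\ell_1\theta/r$ have the form $x^r-\zeta$ with $\zeta\in R^\times$. Put
$\phi_k=f_1(X)\cdots f_{k-1}(X)$. The exponents in $\phi_k$ are congruent to each other
modulo $r$, so $o\phi_k=\phi_k\psi^{\deg\phi_k}(o)$ for $o\in\CO_i$. Hence $\phi_kB$ is
an ideal. The bimodule $\phi_kB/\phi_{k+1}B$ has as a basis the $\phi_kX^ae$, where
$0\le a<\deg f_k$ and $e$ is a primitive idempotent.

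If $f_k=x$, then this bimodule is the direct sum of the $r$ subbimodules $Re\phi_k$.
If $f_k=x^r-\zeta$, then $X^r$ acts on it as the unit $\zeta$. For one fixed $e$, the
elements
\[
   X^ae\phi_kX^b=\phi_kX^{a+b}\psi^{b+\deg\phi_k}(e),\qquad 0\le a,b<r,
\]
therefore form a basis. Left multiplication by $X$ or by $\CO_i$ changes only $a$,
with coefficients that do not depend on $b$, and symmetrically on the right. So $B$ is
perfectly $R$-respectable, with $r\ell_0+\ell_1\theta/r$ strata and with factors
$X^ae\phi_k$ and $X^b$, where $a=b=0$ if $f_k=x$.

As $\tau_i=0$, the relations \eqref{E:rels} identify $\HH^f_m(\CO_i)$ with
$B^{\otimes m}\rtimes W_m$, where $H_j=\hbar s_j$. This wreath product is also the
CRaFH algebra of $(B,\id,0)$ with cyclotomic polynomial $x$. Apply
Corollary~\ref{C:explicit} to it, with all roots equal to $\hbar$. In terms of the
generators of $\HH^f_m(\CO_i)$, we obtain an $R$-respectable basis consisting of
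elements
\[
   H_{d_\bS}X^\ba\cdot e_\blam\,\phi_\blam\sum_{w\in W_\blam}\hbar^{-\ell(w)}H_w
   \cdot X^\bb H_{d_\bT^{-1}}.
\]
Here the $j$th tensor factors of $e_\blam$ and $\phi_\blam$ are the $e$ and the
$\phi_k$ of the stratum that labels the component of $\bT_\blam$ containing $j$. If
$X^{\mathbf c}$ occurs in $\phi_\blam$, then $\sigma_{X^{\mathbf c}}^{-1}(e_\blam)$ has
$j$th factor $\psi^{\deg\phi_k}(e)$. This idempotent does not depend on $\mathbf c$ and
is fixed by $W_\blam$. So the basis is adapted.
\end{proof}

\begin{Theorem}\label{T:Murphy}
Suppose that $A$ has a split equivariant chain, and that
\begin{enumerate}
\item $x^2-\eta\gamma_ix-\hbar^2$ has a root in $R$ for $1\le i\le N$,
\item all $r_i=1$, or all $\kappa_l$ are units.
\end{enumerate}
Then $\HH^f_n$ has an $R$-respectable basis of the form \eqref{E:lift}, whose weights
are the multipartitions of $n$ with $\sum_i(r_i\ell_0+\ell_1\theta/r_i)$ components. If
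the chain is perfect, then $\HH^f_n$ is perfectly $R$-respectable with the same weight
poset.
\end{Theorem}

\begin{proof}
Lemmas~\ref{L:DJM} and~\ref{L:orbit} give adapted bases of all atomic algebras. Note
that $r_i\ell_0+\ell_1\theta/r_i=\ell$ when $r_i=1$. Take tensor products of these bases
and apply Proposition~\ref{P:lift}.
\end{proof}

\begin{Remark}\label{R:compare}
Theorem~\ref{T:Murphy} applies whenever the theorem of \cite[\S10.7]{MS} does. Indeed,
let $\psi=\id$ and let $A$ be even. Diagonalisability, even without the braiding
condition, provides a polynomial $P\in R[x]$ with
$P(\eta\tau)^2-\eta\tau P(\eta\tau)-\hbar^2=0$. Acting on $u\otimes u$, for a basis
vector $u$ of $U_i$, shows that $P(\eta\gamma_i)$ is a root as in (a).

The second basis in Corollary~\ref{C:explicit} has the same shape as the basis
of~\cite{MS}, with two differences. The coefficients $\xi(w)$ are scalars rather than
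elements of $\Bo$. Also, our components are grouped by the strata of $A$, whereas
in~\cite{MS} they are grouped by the roots of $f$, so the partial orders differ.
\end{Remark}

\begin{Example}
Let $A$ be a zigzag algebra of type $A$. Its copairing is nilpotent, so all $\gamma_i$
vanish, and $\HH^f_n(A)$ is perfectly $R$-respectable for all parameters. Next let
$A=\Mat_m(R)$, $\hbar=1$ and $\eta=q^{-1}-q$, for $q\in R^\times$. Then $\gamma_1=1$
and $q^{-1}$ is a root, so the same conclusion holds. These are the two families shown
in \cite[\S7.1]{MS} not to be braided diagonalisable in general.
\end{Example}

\subsection{Necessity of the hypotheses}
\begin{Theorem}\label{T:sharp}
Suppose that $R$ is integrally closed, $n\ge2$, $\psi=\id$ and $A$ is $R$-respectable.
Then $\HH^f_n$ admits an $R$-respectable datum if and only if
$x^2-\eta\gamma_ix-\hbar^2$ has a root in $R$ for all $i$.
\end{Theorem}

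\begin{proof}
One direction is Corollary~\ref{C:explicit}. For the other, suppose that the $i$th
polynomial has no root in $R$. Then $\gamma_i\ne0$, and the polynomial is irreducible
over the fraction field $\mathbb F$ of $R$. Let $\mathbb E=\mathbb F(\xi)$ be the
quadratic extension generated by a root. Define $a_j\in\mathbb E$ by $a_1=z_1$ and
$\hbar^2a_{j+1}=\xi^2a_j+t\gamma_i\xi$. Since $\xi-\eta\gamma_i=\hbar^2/\xi$, the
assignments $H_j\mapsto\xi$ and $X_j\mapsto a_j$ respect \eqref{E:rels}, so they make
$\mathbb E$ an $\HH^f_n(\CO_i)$-module.

Take $\mu$ with $\mu_i=n$, and put $U=\mathbb F\otimes_RU_i$. By
Theorem~\ref{T:layers}, the algebra $\mathbb F\otimes_R\HH^f_n$ acts
$\mathbb E$-linearly on
\[
   M=D^f_\mu\otimes_{K^f_\mu}\mathbb E=U^{\otimes n}\otimes_{\mathbb F}\mathbb E.
\]
Let $A'$ be the image of $\mathbb F\otimes_RA$ in $\End_{\mathbb F}(U)$. By
Remark~\ref{R:gamma}, $A'\otimes A'$ contains the superflip, which is
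$\sum_{p,q}\pm E_{pq}\otimes E_{qp}$ in terms of matrix units. This forces
$A'=\End_{\mathbb F}(U)$. So the image of $\mathbb F\otimes_R\HH^f_n$ in
$\End_{\mathbb E}(M)$ contains $\End_{\mathbb F}(U^{\otimes n})\otimes1$. It also
contains the image $s_1\otimes\xi$ of $H_1$, so it is all of $\End_{\mathbb E}(M)$.

Forgetting the grading, $M$ is thus a simple module with endomorphism ring
$\mathbb E\ne\mathbb F$. If $\HH^f_n$ were $R$-respectable, then
$\mathbb F\otimes_R\HH^f_n$ would be $\mathbb F$-respectable as an ordinary algebra,
and by \S\ref{SS:resp} it could have no such module.
\end{proof}

\begin{Example}\label{E:Taft}
Hypothesis (b) of Theorem~\ref{T:Murphy} cannot be omitted either. Let
$R=\mathbb C[\kappa]$, $\theta\ge2$ and $f=x^\theta-\kappa^\theta$. Let $A$ be the Taft
algebra, with $g^\theta=1$, $y^\theta=0$, $yg=\omega gy$, $\psi(g)=\omega g$ and
$\psi(y)=y$. The powers of the ideal $(y)$ form a split equivariant chain with fibre
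algebras $R[g]$.

An $R$-respectable algebra has a quotient $\Mat_k(R)$. Indeed, the layer of a minimal
weight $\lambda$ is a unital quotient algebra, so it maps onto
$\End_R(\Delta^\lambda)$. Over $\mathbb C(\kappa)$, the element $X_1\in\HH^f_1$ is
invertible and permutes the eigenspaces of $g$ cyclically, which would force
$k\ge\theta$. Modulo $\kappa$, the elements $X_1$ and $y$ generate a nilpotent ideal
with commutative quotient, which would force $k=1$. So $\HH^f_1$ is not
$R$-respectable.
\end{Example}

\section{Simple modules and cellularity}
We finish with two applications. The first determines which standard modules
contribute simple modules. The second shows that our basis is cellular when that of $A$
is, also for the more general cyclotomic quotients of Kleshchev and Muth.

\subsection{The labels of the simple modules}
In the setting of Theorem~\ref{T:Murphy}, a weight in $\Lambda_\mu$ is a tuple
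$\blam=(\blam_1|\dots|\blam_N)$, where $\blam_i$ is a weight of
$\HH^f_{\mu_i}(\CO_i)$.

\begin{Theorem}\label{T:simples}
Assume the hypotheses of Theorem~\ref{T:Murphy}, and that $R$ is a field. Then
$\blam\in\Lambda_+$ if and only if, for every $i$ with $\mu_i>0$, we have
$J_i^2\not\subseteq J_{i-1}$ and $\blam_i$ belongs to the set $\Lambda_+$ of
$\HH^f_{\mu_i}(\CO_i)$.
\end{Theorem}

\begin{proof}
By \cite[\S8.3]{MS} there is a unique $\CO_i$-bilinear pairing
$\langle\ ,\ \rangle\colon V_i\times U_i\to\CO_i$ with
$(uv)u'=u\langle v,u'\rangle$. It is nonzero exactly when
$J_i^2\not\subseteq J_{i-1}$, and by uniqueness it commutes with $\psi$. So its values
span a $\psi$-stable ideal of $\CO_i$, which is either $0$ or $\CO_i$. Let
$I\subseteq\CO_\mu$ be the span of the values of the tensor product pairing on
$V_\mu\times U_\mu$. Then $I=\CO_\mu$ if $J_i^2\not\subseteq J_{i-1}$ whenever
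$\mu_i>0$, and $I=0$ otherwise.

Write $K=K^f_\mu$, and regard $L=U_\mu\otimes K\otimes V_\mu$ as a subspace of the
non-unital algebra $Q^f_\mu$. We claim that
\[
   (u\otimes k\otimes v)(u'\otimes k'\otimes v')
     =u\otimes k\langle v,u'\rangle k'\otimes v'.
\]
It suffices to take $k$ to be a monomial $g$. The first factor is then represented by
$\widetilde{u\sigma_g(v)}g$, which sends $u'\otimes k'$ to
$u\,\sigma_g(\langle v,u'\rangle)\otimes gk'=u\otimes g\langle v,u'\rangle k'$. This
proves the claim. So $L^{\ge\blam}=U_\mu\otimes K^{\ge\blam}\otimes V_\mu$ satisfies
$(L^{\ge\blam})^2=U_\mu\otimes K^{\ge\blam}IK^{\ge\blam}\otimes V_\mu$.

If $w\notin W_\mu$, then $C_\mu X^\ba H_wC_\mu\subseteq C_\mu w(C_\mu)X^\ba H_w=0$ in
$Q^f_\mu$, because different summands $C_\bi$ multiply to zero. Since
$L=\HH_\mu C_\mu=C_\mu\HH_\mu$, it follows that
$L^{\ge\blam}\HH^f_nL^{\ge\blam}=(L^{\ge\blam})^2$. The image in $Q^f_\mu$ of the ideal
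of weights at least $\blam$ is $\HH^f_nL^{\ge\blam}\HH^f_n$, and its square is
therefore $\HH^f_n(L^{\ge\blam})^2\HH^f_n$. By Theorem~\ref{T:layers},
$\blam\in\Lambda_+$ if and only if $K^{\ge\blam}IK^{\ge\blam}\not\subseteq K^{>\blam}$.
Over a field, this holds exactly when $I=\CO_\mu$ and each $\blam_i$ lies in the set
$\Lambda_+$ of its tensor factor of $K$.
\end{proof}

When $r_i=1$ the atomic algebra is a possibly degenerate cyclotomic Hecke algebra with
its usual basis. For Ariki--Koike algebras the set $\Lambda_+$ is described by
Ariki~\cite{Ari}. In the remaining extreme the answer is elementary.

\begin{Example}
Suppose that $\psi=\id$ and that $\tau$ is nilpotent. Then
$\HH^f_m(\CO_i)=B^{\otimes m}\rtimes W_m$ for $B=R[X]/(f)$. The basis of
Lemma~\ref{L:DJM} is that of Corollary~\ref{C:explicit}, in level one, for the basis
$\prod_{l'>l}(X-z_{l'})$, $1\le l\le\ell$, of $B$. The $l$th layer of $B$ squares to
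zero exactly when $z_l=z_{l'}$ for some $l'>l$. Apply Theorem~\ref{T:simples} twice,
and use that $\Lambda_+$ for Murphy's basis of $RW_m$ consists of the restricted
partitions \cite[Theorem~3.43]{Mat}. We find that $\blam\in\Lambda_+$ if and only if
every component of $\blam$ is restricted for the characteristic of $R$, and the $l$th
component of $\blam_i$ is empty whenever $J_i^2\subseteq J_{i-1}$ or $z_l=z_{l'}$ for
some $l'>l$.
\end{Example}

\subsection{The cellularity conjecture of Kleshchev and Muth}
Suppose that $\psi=\id$ and that $A$ is an even cellular algebra. That is, $A$ has an
$R$-respectable basis $\{a^i_{pq}\}$ and an anti-involution $*$ with
$(a^i_{pq})^*=a^i_{qp}$. In \cite{GG} this equation is required only modulo higher
weights. Everything below holds with either convention. A cellular algebra is
\emph{cyclic cellular} if its standard modules are cyclic~\cite{GG}.

Let $c_1,\dots,c_\ell$ be $W$-invariant central elements of $\Bo$, and set
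\[
   F=\prod_{l=1}^\ell(X_1-c_l)\in\Bo[X_1]\qquad\text{and}\qquad\HH^F_n=\HH_n/(F).
\]
Extend $*$ to tensor powers of $A$ factor by factor, and to $\Bo[X_1]$ by fixing $X_1$.

\begin{Theorem}\label{T:cellular}
Suppose that $x^2-\eta\gamma_ix-\hbar^2$ has a root in $R$ for all $i$.
\begin{enumerate}
\item The algebra $\HH^F_n$ is $R$-respectable, with the weight poset of
  \S\ref{SS:trivial}. Its standard modules are cyclic if those of $A$ are.
\item If $\tau^*=\tau$ and $F^*=F$, then $\HH^F_n$ is cellular. It is cyclic cellular
  if $A$ is.
\end{enumerate}
\end{Theorem}

\begin{proof}
(a) We first check that Theorem~\ref{T:PBW} holds for $\HH^F_n$. For the algebras of
\cite{KM} this is due to Savage \cite[Theorem~6.11]{Sav}. Extend scalars to
$R[y_1,\dots,y_\ell]$ and form the CRaFH algebra with polynomial $\prod_l(x-y_l)$. It
is free over $\Bo[y_1,\dots,y_\ell]$ on the $X^\ba H_w$ with all $a_j<\ell$. The
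elements $y_l-c_l$ are central in it. So the quotient by them, which is $\HH^F_n$, is
free over $\Bo$ on the same basis.

By Lemma~\ref{L:Schur} with $\sigma=\id$, the element $c_l$ acts on $C_\bi$ as a
scalar. As $c_l$ is $W$-invariant, this scalar $z_l(\mu)$ depends only on the content
$\mu$ of $\bi$. Hence $F$ acts on $Q_\mu$, from either side, as $f_\mu(X_1)$, where
$f_\mu=\prod_l(x-z_l(\mu))$. The proofs of Theorem~\ref{T:layers} and
Proposition~\ref{P:lift} treat one layer at a time, so they apply to $\HH^F_n$ with
$f_\mu$ in place of $f$ in the layer $\mu$. Thus the elements
$m^\blam_{\bS\bp,\bT\bq}$ of Corollary~\ref{C:explicit}, with $X_\blam$ formed from the
$z_l(\mu)$, are an $R$-respectable basis of $\HH^F_n$.

Suppose that $U_i=Au_i$ for all $i$, and let $u=\bigotimes_iu_i^{\otimes\mu_i}$. By
Lemma~\ref{L:DJM}, $S^\blam$ is spanned by the $H_wk$, for $w\in W_\mu$ and a single
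vector $k$. As $u$ is fixed by $W_\mu$, we have $H_w(u\otimes k)=u\otimes H_wk$. So
$u\otimes k$ generates $U_\mu\otimes S^\blam$ over $\HH_\mu$, and it therefore generates
the induced module $\Delta^\blam$.

(b) Since $\psi=\id$, we have $\tau^{(j,j+1)}=\tau^{(j+1,j)}$, and this element commutes
with $H_j$ and the $X_k$. As $\tau^*=\tau$, the relations \eqref{E:rels} show that $*$
extends to an anti-involution of $\HH_n$ that fixes the $X_j$ and $H_j$. It exchanges
the last two relations. It descends to $\HH^F_n$ because $F^*=F$.

Choose the sections $C_i\to J_i$ given by the cellular basis. Then
$\widetilde{u_\bp w(v_\bq)}=a_{\bp,w\bq}$, where
$a_{\bp,\bq}=a_{p_1q_1}\otimes\dots\otimes a_{p_nq_n}$ and $w$ acts on $\bq$ by place
permutations. By \eqref{E:rels}, $H_j$ commutes with $X_j+X_{j+1}$ and $X_jX_{j+1}$, so
$X_\blam$ commutes with $H_w$ for $w\in W_\blam$. For such $w$,
\[
  (a_{\bp,w\bq}H_wX_\blam)^*=X_\blam H_{w^{-1}}a_{w\bq,\bp}
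     =a_{\bq,w^{-1}\bp}H_{w^{-1}}X_\blam.
\]
As $\xi(w)=\xi(w^{-1})$, summing over $w$ gives
$(m^\blam_{\bS\bp,\bT\bq})^*=m^\blam_{\bT\bq,\bS\bp}$. With the convention of
\cite{GG}, the same calculation holds modulo $\Bo^{\gdom\mu}\HH^F_n$. So $\HH^F_n$ is
cellular, and the last claim follows from (a).
\end{proof}

\begin{Remark}
Let $A$ be a symmetric algebra, and let $\hbar=t=1$ and $\eta=0$. Up to the sign of the
polynomial generators, the algebras $\HH^F_n$ then include all of the cyclotomic
quotients $\mathcal H^{\mathbf C}_n(A)$ of \cite{KM}, and the condition on roots holds
automatically. If $*$ preserves the trace form, then it sends dual bases to dual bases,
so $\tau^*=\tau$. Hence \cite[Conjecture~3.23]{KM} holds over $R$ whenever $*$ preserves
the trace form and $F$. This covers every $\mathbf C$ if $*$ preserves the trace form and
fixes the centre of $A$, as it does for the zigzag algebras of type $A$ and for all
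cellular algebras that become semisimple over the fraction field of $R$. When $*$ moves
$\tau$ or $F$, we do not know whether $\HH^F_n$ is cellular for some other involution.
\end{Remark}

\section*{Index of notation}
\begin{center}\small
\begin{tabular}{lll}\toprule
\emph{Symbol}&\emph{Meaning}&\emph{Section}\\\midrule
$\HH_n$, $\HH^f_n$, $\HH_\mu$ & RaFH, CRaFH and parabolic superalgebras & 1.1\\
$\sigma_g$ & the twist attached to a monomial $g$ & 1.1\\
$J_i$, $C_i$, $\CO_i$, $U_i$, $V_i$, $r_i$ & the data of an equivariant chain & 2.1\\
$\tau_i$, $\gamma_i$ & the copairing of $\CO_i$, and its value for a split chain & 2.2\\
$Q_\mu$, $Q^f_\mu$, $L_\mu$ & the layers of content $\mu$, and the parabolic part of $Q_\mu$ & 3.1\\
$K_\mu$, $K^f_\mu$ & tensor products of atomic algebras & 3.2\\
$D_\mu$, $D'_\mu$ & the left and right factors of $Q_\mu$ & 3.2\\
$m^\blam_{\bS\bp,\bT\bq}$ & the Murphy basis for trivial $\psi$ & 4.3\\
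\bottomrule
\end{tabular}
\end{center}

\end{document}
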